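\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\em #1.}}
\numberwithin{equation}{section}

\title[Non degeneracy of the fractional bubble]{Non degeneracy of the fractional bubble without growth conditions and at positive energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the solutions, bounded or not, of the linearized equation at the extremals of the fractional Sobolev inequality, for every order $0<s<N/2$. We also show that, for all but finitely many $s$ in each dimension, the linearized operator has no embedded positive eigenvalue.
\end{abstract}
\maketitle

\section{Introduction}

This paper studies the linearized operator at the extremals of the Sobolev inequality
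\[
S\|u\|_{L^{\frac{2N}{N-2s}}(\R^N)}\le \|(-\Delta)^{\frac s2}u\|_{L^2(\R^N)}
\]
in the whole range $0<s<N/2$. The extremals were identified by Aubin \cite{aubin} and Talenti \cite{talenti} for $s=1$, and by Lieb \cite{lieb} in general. They are the multiples, translates and dilates of the bubble
\[
w(x)=\alpha_{N,s}(1+|x|^2)^{-\frac{N-2s}2},
\]
normalized so that $(-\Delta)^sw=w^p$ with $p=\frac{N+2s}{N-2s}$. The linearized operator is $L=(-\Delta)^s-V$, where
\[
V=pw^{p-1}=4^s\,\frac{\Gamma(\frac N2+1+s)}{\Gamma(\frac N2+1-s)}\,(1+|x|^2)^{-2s}.
\]
Dilations and translations provide $N+1$ solutions of $L\phi=0$,
\[
Z_0=\tfrac{N-2s}2\,w+x\cdot\nabla w,\qquad Z_i=\partial_{x_i}w,\quad 1\le i\le N,
\]
whose span we call $\mathcal Z$.

\medskip
We consider, for $\lambda\ge0$, the equation
\begin{equation}\label{eq}
(-\Delta)^s\phi=V\phi+\lambda\phi\quad\text{in }\R^N .
\end{equation}
Write $\langle x\rangle=\max(1,|x|)$. For $\eta\in C_0^\infty(\R^N)$ one has $|(-\Delta)^s\eta|\le C\langle x\rangle^{-N-2s}$, so the equation makes sense in distributions on the space
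\[
L^1_s=\Big\{\phi:\ \int_{\R^N}|\phi|\,\langle x\rangle^{-N-2s}\,dx<\infty\Big\}.
\]
A {\em solution} will be any real $\phi\in L^1_s$ with $\int\phi\,(-\Delta)^s\eta=\int(V+\lambda)\phi\eta$ for all such $\eta$.

\medskip
D\'avila, del Pino and Sire \cite{dds} proved for $0<s<1$ that the bounded solutions of the integral equation $\phi=(-\Delta)^{-s}(V\phi)$ belong to $\mathcal Z$. The case $s=1$ is classical, see \cite{rey}. For all $0<s<N/2$, nondegeneracy in the energy space is contained in Chen, Frank and Weth \cite{cfw}; see also the appendix of \cite{awy}. Both the integral equation and the energy space rule out growth at infinity from the start. They even rule out a nonzero limit, although constants are annihilated by $(-\Delta)^s$. Our first result describes all solutions.

\begin{theorem}\label{t1}
Let $0<s<N/2$ and $\lambda=0$.
\begin{enumerate}
\item[(a)] If $s\le1$, every solution of \eqref{eq} belongs to $\mathcal Z$.
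\item[(b)] If $s>1$, every solution with $\phi=o(|x|^2)$ at infinity belongs to $\mathcal Z$. This is optimal: there is a solution of the form $x_1x_2+o(1)$, and the space of all solutions has dimension $\binom{N+\lceil 2s\rceil-1}{N}$.
\end{enumerate}
More precisely, every solution has the form $\phi=q+o(1)$ at infinity, where $q$ is a polynomial of degree less than $2s$ such that
\begin{equation}\label{orth}
\int_{\R^N}VqZ_i\,dx=0,\qquad 0\le i\le N.
\end{equation}
Every such $q$ occurs, and $q=0$ if and only if $\phi\in\mathcal Z$.
\end{theorem}

The value $\lambda=0$ is the bottom of the essential spectrum $[0,\infty)$ of $L$, and one may ask whether $L$ has further localized modes above it. For $s=1$ they are excluded by Kato's theorem \cite{kato}. For nonlocal operators the question is more delicate, even for compactly supported potentials, see \cite{zcv}. Ishida, L\H{o}rinczi and Sasaki \cite{ils} give criteria based on virial and Mourre estimates. Their virial criterion covers the wells $C(1+|x|^2)^{-\beta/2}$ of any depth if $\beta\le2s$, whereas $V$ has $\beta=4s$. Lenzmann and Schikorra \cite{ls} treat the operators $(-\Delta)^{1/2}-2m(1+x^2)^{-1}$ on $\R$ by a reduction to Jacobi matrices. Our second result extends nondegeneracy to positive energies, including high orders.

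\begin{theorem}\label{t2}
For each $N\ge1$ there is a finite set $E_N\subset\{s:\ 4<s<\frac N2-1\}$ such that the following holds for $s\in(0,\frac N2)\setminus E_N$. If $\lambda>0$ and $\phi\in L^2+L^\infty$ is a solution of \eqref{eq} with
\begin{equation}\label{rel}
\liminf_{R\to\infty}\frac1R\int_{|x|<R}\phi^2\,dx=0,
\end{equation}
then $\phi=0$. Moreover, the spectrum of $L$ in $(0,\infty)$ is purely absolutely continuous.

Condition \eqref{rel} is sharp: for every $s\in(0,\frac N2)$ and $\lambda>0$ there is a nonzero solution with $|\phi|\le C\langle x\rangle^{-\frac{N-1}2}$.
\end{theorem}

In particular there is no exceptional order when $N\le10$. We have not been able to decide whether $E_N$ is empty for $N\ge11$.

\medskip
The proof of Theorem~\ref{t1} combines the stereographic projection, used as in \cite{dds}, with the Liouville theorem for $s$-harmonic functions, cf.\ \cite{fall}. For Theorem~\ref{t2} we test the equation with a radial primitive of the solution. When $s<1$, the sign that results is the one behind the monotonicity formula of Frank, Lenzmann and Silvestre \cite{fls}. We reach higher orders through the Mellin transform and passive multipliers, an idea from control theory \cite{zf}. Estimates for the same Mellin symbol, in a similar range of parameters, are used in \cite{adk} to classify singular solutions. The remaining orders are obtained by analytic continuation in $s$, with tools from \cite{ac,howland}.

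\section{Proof of Theorem~\ref{t1}}

Set $K\phi=(-\Delta)^{-s}(V\phi)$, where $(-\Delta)^{-s}$ is the Riesz potential. Then $Kw=pw$ and $KZ_i=Z_i$. Since $w^p$ is comparable to $\langle x\rangle^{-N-2s}$, we have $L^1_s=L^1(w^pdx)$. By Tonelli's theorem,
\[
\int|K\phi|\,w^p\le\int V|\phi|\,w=p\int|\phi|\,w^p ,
\]
so $K$ acts on $L^1_s$. By Fubini's theorem $(-\Delta)^sK\phi=V\phi$ in distributions.

It follows that $\phi\in L^1_s$ is a solution if and only if $q=\phi-K\phi$ satisfies $(-\Delta)^sq=0$. By density this equation can be tested with Schwartz functions. Hence $\hat q$ is supported at the origin and $q$ is a polynomial, of degree less than $2s$ because $q\in L^1_s$. Conversely, such polynomials are $s$-harmonic, since the derivatives of $|\xi|^{2s}\hat\eta$ of order less than $2s$ vanish at $0$. The problem is thus to solve
\begin{equation}\label{int}
\phi-K\phi=q,\qquad \phi\in L^1_s,\quad \deg q<2s .
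\end{equation}
As $|Z_i|\le Cw$, Fubini's theorem gives $\int VZ_i\,K\phi=\int VZ_i\,\phi$. Therefore \eqref{orth} is necessary.

\medskip
Let $\Pi:\R^N\to\mathbb S^N$ be the inverse stereographic projection and write $\phi=w\cdot h\circ\Pi$. Up to constants, this identifies $L^1_s$ with $L^1(\mathbb S^N)$ and $L^2(Vdx)$ with $L^2(\mathbb S^N)$. It turns $K$ into
\[
Th(\omega)=c\int_{\mathbb S^N}\frac{h(\omega')}{|\omega-\omega'|^{N-2s}}\,d\omega' .
\]
The operator $T$ acts on the space $H_\ell$ of spherical harmonics of degree $\ell$ as a scalar $\mu_\ell$, and
\begin{equation}\label{mu}
\mu_0=p,\qquad \frac{\mu_{\ell+1}}{\mu_\ell}=\frac{2\ell+N-2s}{2\ell+N+2s},
\end{equation}
see \cite{fl,dds}. So $\mu_\ell=1$ only for $\ell=1$, and $H_1$ corresponds to $\mathcal Z$. The kernel of $T$ lies in $L^r$ for some $r>1$. By Young's inequality there is an integer $m$ such that $T^m$ maps $L^1$ into $L^\infty$. In other words, $K^m\phi=O(w)$ for all $\phi\in L^1_s$.

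If $\phi$ solves \eqref{int}, then
\[
\phi=q+Kq+\dots+K^{m-1}q+K^m\phi .
\]
When $|f|\le C\langle x\rangle^\beta$ with $\beta<2s$, the function $Vf$ decays faster than $|x|^{-2s}$ by a power, so $Kf$ is bounded and tends to zero at infinity. Thus $\phi=q+o(1)$. If $q=0$, then $h=T^mh$ is bounded and $h=Th$, whence $\phi\in\mathcal Z$. Elements of $\mathcal Z$ clearly have $q=0$.

Conversely, let $q$ satisfy \eqref{orth}. Then $K^mq$ belongs to $L^2(Vdx)$ and is orthogonal to $\mathcal Z$. By \eqref{mu} there is $g\in L^2(Vdx)\subset L^1_s$ with $g-Kg=K^mq$. The function $q+Kq+\dots+K^{m-1}q+g$ solves \eqref{int}.

\medskip
It remains to examine \eqref{orth}. We have $VZ_0=\frac{N+2s}2w^p+x\cdot\nabla w^p$ and $VZ_i=\partial_{x_i}w^p$. Integration by parts gives
\begin{equation}\label{pair}
\int VZ_0=-\frac{N-2s}2\int w^p,\qquad \int VZ_i\,x_j=-\delta_{ij}\int w^p\quad(1\le i,j\le N).
\end{equation}
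By parity $\int VZ_i=0$ for $i\ge1$, and $\int VZ_0x_j=0$ if $s>\frac12$. So a polynomial of degree less than $\min(2,2s)$ that satisfies \eqref{orth} is zero. This proves (a) and the first assertion of (b). For $s>1$, the polynomial $x_1x_2$ satisfies \eqref{orth} by parity. Moreover, \eqref{pair} shows that the $N+1$ conditions \eqref{orth} are independent. Since $\dim\mathcal Z=N+1$, the space of solutions has the same dimension as the space of polynomials of degree less than $2s$. \qed

\section{Proof of Theorem~\ref{t2}}

Put $W=V+\lambda$. In Steps 1--4 we use only that $W$ is bounded, radial and nonincreasing, with limit $\lambda>0$.

\step{Step 1. Reduction to radial functions}
Let $\phi\in L^2+L^\infty$ be a solution satisfying \eqref{rel}. Let $Y$ be a homogeneous harmonic polynomial of degree $\ell$, and set
\[
n=N+2\ell,\qquad \psi(r)=r^{-\ell}\int_{\mathbb S^{N-1}}\phi(r\omega)Y(\omega)\,d\omega .
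\]
By Bochner's relation \cite[Ch.~IV, Thm.~3.10]{sw}, for radial $\eta$ one has $(-\Delta)^s(Y\eta)=Y(-\Delta_{\R^n})^s\eta$. Hence $\psi$, viewed as a radial function on $\R^n$, belongs to $L^2+L^\infty$ and satisfies
\begin{equation}\label{rad}
(-\Delta)^s\psi=W\psi\ \text{ in }\R^n,\qquad \liminf_{R\to\infty}\frac1R\int_0^R\psi^2r^{n-1}dr=0 .
\end{equation}
If all these functions $\psi$ vanish, so does $\phi$.

\step{Step 2. Decay}
We prove that
\begin{equation}\label{dec}
|\psi(x)|\le C\langle x\rangle^{-\nu},\qquad \nu=n+\tfrac32s .
\end{equation}
Suppose that $\tau\in\R$, $e\in L^1$, and $(|\xi|^{2s}-\tau)\hat e=\hat\mu$ for a finite measure $\mu$. Then
\begin{equation}\label{conv}
\mu*\psi=e*\big((W-\tau)\psi\big).
\end{equation}
To see this, convolve the equation first with a test function and then with $e$.

Fix a radial $\chi\in C_0^\infty(\R^n\setminus\{0\})$ equal to $1$ near $\{\lambda\le|\xi|^{2s}\le2\lambda\}$. For $\tau\in[\lambda,2\lambda]$ define kernels by
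\[
\hat G=\frac1{1+|\xi|^{2s}},\qquad \hat e_\tau=\frac{1-\chi}{|\xi|^{2s}-\tau},\qquad \hat k_\tau=\chi\,\frac{|\xi|^2-\tau^{1/s}}{|\xi|^{2s}-\tau}.
\]
The $k_\tau$ are bounded in the Schwartz class. The first two multipliers are symbols of order $-2s$ at infinity, and equal a constant plus a symbol of order $2s$ near the origin. A dyadic decomposition therefore gives
\[
|G|+|e_\tau|\le C\min(|x|^{2s-n},|x|^{-n-2s}).
\]
By \eqref{conv}, $\psi=G*((1+W)\psi)$. Finitely many applications of Young's inequality show that $\psi$ is bounded, and then continuous.

Let $\psi_0=\chi(D)\psi$. Again by \eqref{conv}, at every point and for every $\tau\in[\lambda,2\lambda]$,
\begin{equation}\label{two}
\psi-\psi_0=e_\tau*\big((W-\tau)\psi\big),\qquad (-\Delta-\tau^{1/s})\psi_0=k_\tau*\big((W-\tau)\psi\big).
\end{equation}
Fix $r_0\ge2$ with $W(r_0)\le2\lambda$. At a point $x$ with $r=|x|\ge r_0$ we use \eqref{two} with $\tau=W(r)$. Put $d=\frac{n-1}2$ and $g=r^d\psi_0$. Then
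\[
g''+W^{1/s}g=H,\qquad H=\frac{d(d-1)}{r^2}\,g-r^d\Big[k_\tau*\big((W-\tau)\psi\big)\Big]_{\tau=W(r)} .
\]
The function $m=|g|+|g'|$ satisfies
\begin{equation}\label{ode}
m(r)\le C_0\Big(m(\rho)+\Big|\int_\rho^r|H|\Big|\Big)\qquad\text{for all }r,\rho\ge r_0 .
\end{equation}
Indeed, let $\kappa^2=W^{1/s}$ and $E^2=g'^2+\kappa^2g^2$. Since $\kappa$ is nonincreasing, $E'\le|H|$ and $(E/\kappa)'\ge-|H|/\kappa$. (If $W$ is not smooth, approximate it by smooth monotone functions.)

Let now $\theta(r)>0$ be nonincreasing, with $\langle r\rangle^\nu\theta$ nondecreasing, and write $\|\psi\|_\theta=\sup|\psi|/\theta$. We claim that for $r\ge r_0$
\begin{equation}\label{err}
|\psi-\psi_0|\le\varepsilon(r)\,\theta\,\|\psi\|_\theta,\qquad |H|\le\gamma(r)\,r^d\theta\,\|\psi\|_\theta,
\end{equation}
where $\varepsilon(r)\to0$ and $\gamma\in L^1(r_0,\infty)$ do not depend on $\theta$. Note that
\[
\theta(|y|)/\theta(|x|)\le\max(1,\langle x\rangle/\langle y\rangle)^\nu\le(1+|x-y|)^\nu .
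\]
Splitting the first convolution in \eqref{two} at $|y|=r/2$, we obtain the first bound with $\varepsilon=C(W(r/2)-\lambda)+Cr^{-s/2}$. The second holds with
\[
\gamma(r)=\frac C{r^2}+C\int_{\R^n}\langle z\rangle^{-n-2}\big[W((r-|z|)_+)-W(r+|z|)\big]dz .
\]
This is integrable, because the integral of the bracket in $r$ is at most $2|z|\sup W$. Fix $r_1\ge r_0$ with $C_0\int_{r_1}^\infty\gamma+\sup_{r\ge r_1}\varepsilon\le\frac12$.

First take $\theta=\langle\min(r,R)\rangle^{-d}$. Then $\|\psi\|_\theta<\infty$ and $r^d\theta$ is nondecreasing. By \eqref{err}, and \eqref{ode} with $\rho=r_1$, we get $|\psi|/\theta\le C_0m(r_1)+\frac12\|\psi\|_\theta$ for $r\ge r_1$. Letting $R\to\infty$,
\begin{equation}\label{wave}
\sup\langle r\rangle^d|\psi|\le C\Big(m(r_1)+\sup_{r\le r_1}|\psi|\Big).
\end{equation}
So far the second condition in \eqref{rad} has not been used.

Now \eqref{err} with $\theta=\langle r\rangle^{-d}$ shows that $H$ is integrable, $m$ is bounded and $g-r^d\psi\to0$. Multiplying the equation for $g$ by $g$ gives $\int_{r_1}^Rm^2\le C\int_{r_1}^Rg^2+C$. By \eqref{rad} we deduce $\liminf_{r\to\infty}m=0$, and then $m(r)\le C_0\int_r^\infty|H|$ by \eqref{ode}.

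Finally take $\theta=\langle r\rangle^{-d}\langle\min(r,R)\rangle^{d-\nu}$. Then $\|\psi\|_\theta<\infty$ by \eqref{wave}, and $r^d\theta$ is nonincreasing for $r\ge1$. The last bound for $m$ and \eqref{err} give $|\psi|/\theta\le\frac12\|\psi\|_\theta$ for $r\ge r_1$. Hence $\|\psi\|_\theta\le r_1^\nu\sup|\psi|$, and \eqref{dec} follows as $R\to\infty$.

\step{Step 3. An integral inequality}
Put $f=W\psi$, so that $\psi=(-\Delta)^{-s}f$. By \eqref{dec}, the Mellin transforms $\tilde\psi(\zeta)=\int_0^\infty\psi\,r^{\zeta-1}dr$ and $\tilde f(\zeta)$ are holomorphic for $0<\re\zeta<\nu$. We recall the classical formula $(-\Delta)^{-s}|x|^{z-2s}=|x|^z/\Lambda(z)$ for $2s-n<z<0$, where
\[
\Lambda(z)=4^s\,\frac{\Gamma(s-\frac z2)}{\Gamma(-\frac z2)}\,\frac{\Gamma(\frac{n+z}2)}{\Gamma(\frac{n+z}2-s)} .
\]
Fubini's theorem and analytic continuation yield
\begin{equation}\label{mel}
\tilde f(n+z)=\Lambda(z)\,\tilde\psi(n+z-2s),\qquad 2s-n<\re z<\tfrac32s .
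\end{equation}

Let $0<\sigma<\frac32s$, and let $M$ be one of the functions
\[
M(\zeta)=\frac1{\zeta+b}\quad(b\ge0),\qquad M(\zeta)=\frac{\zeta}{(\zeta+b_1)(\zeta+b_2)}\quad(b_1,b_2>0).
\]
It is the Laplace transform of a bounded function $a$ supported in $[0,\infty)$. The function $y(t)=e^{(n+\sigma-s)t}\psi(e^t)$ decays exponentially as $t\to\pm\infty$. Let $u=a*y$. In the first case $u'+bu=y$, so that
\[
uy=\tfrac12(u^2)'+bu^2 .
\]
In the second case $u=v'$, where $v''+(b_1+b_2)v'+b_1b_2v=y$, so that
\[
uy=\tfrac12(v'^2+b_1b_2v^2)'+(b_1+b_2)v'^2 .
\]
Here $u$ and $v$ vanish at $-\infty$. In both cases $\int_{-\infty}^{t_0}uy\,dt\ge0$ for all $t_0\le\infty$. The nonempty superlevel sets of the positive function $W(e^t)$ are intervals of this kind. Therefore
\[
\int_\R \big(e^{st}W(e^t)y\big)\big(e^{-st}u\big)\,dt\ge0 .
\]
Both factors belong to $L^1\cap L^2$. Their integrals against $e^{i\xi t}$ are $\tilde f(n+\sigma+i\xi)$ and $M(s-i\xi)\tilde\psi(n+\sigma-2s+i\xi)$, respectively. By Plancherel's theorem and \eqref{mel},
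\begin{equation}\label{pos}
\int_\R\re\big[\Lambda(\sigma+i\xi)M(s+i\xi)\big]\,|\tilde\psi(n+\sigma-2s+i\xi)|^2\,d\xi\ge0 .
\end{equation}

\step{Step 4. The sign of the symbol}
We show that
\begin{equation}\label{van}
\psi=0\qquad\text{if } s\le4\ \text{ or }\ n\le2s+4 .
\end{equation}
By \eqref{pos}, it is enough to choose $\sigma$ and $M$ so that $-\Lambda(\sigma+i\xi)M(s+i\xi)$ is nonzero and has an argument $\vartheta$ with $|\vartheta|<\pi/2$. By conjugation we may assume $\xi=2\eta\ge0$. For $\alpha,\beta>0$ put
\[
A(\alpha,\beta)=\arg\frac{\Gamma(\beta+i\eta)}{\Gamma(\alpha+i\eta)}=\int_\alpha^\beta\sum_{j\ge0}\frac{\eta}{(x+j)^2+\eta^2}\,dx .
\]
The integrand is nonnegative and nonincreasing, and $A(\alpha,\alpha+1)=\arctan(\eta/\alpha)<\pi/2$.

If $s<2$, take $\sigma=s$ and $M=1/\zeta$. For $z=s+2i\eta$,
\[
-\frac{\Lambda(z)}z=\frac{4^s}2\,\frac{\Gamma(\frac s2-i\eta)}{\Gamma(1-\frac s2-i\eta)}\,\frac{\Gamma(\frac{n+s}2+i\eta)}{\Gamma(\frac{n-s}2+i\eta)},
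\]
so $\vartheta=A(\frac s2,1-\frac s2)+A(\frac{n-s}2,\frac{n+s}2)$. We have $\vartheta\ge-A(1-\frac s2,2-\frac s2)>-\frac\pi2$. For $n\ge2$ the second term of $\vartheta$ is at most $A(1-\frac s2,1+\frac s2)$, whence $\vartheta\le A(\frac s2,1+\frac s2)<\frac\pi2$. For $n=1$ we have $s<\frac12$, and the reflection formula gives
\[
A(\alpha,1-\alpha)=\arctan(\cot\pi\alpha\,\tanh\pi\eta)<\pi(\tfrac12-\alpha),\qquad 0<\alpha<\tfrac12 .
\]
Taking $\alpha=\frac s2$ and $\alpha=\frac{1-s}2$, we find again $\vartheta<\frac\pi2$.

If $s\ge2$, take $\sigma=1$ and put $\alpha=\frac{n+1}2-s>\frac12$. Then
\[
-\Lambda(1+2i\eta)=4^s\big(\tfrac14+\eta^2\big)\,\frac{\Gamma(s-\frac12-i\eta)}{\Gamma(\frac32-i\eta)}\,\frac{\Gamma(\alpha+s+i\eta)}{\Gamma(\alpha+i\eta)} .
\]
When $n\le2s+4$, that is $\alpha\le\frac52$, choose $M=1/(\zeta+s-1)$. This gives
\[
\vartheta=A(\alpha,\alpha+s)-A(\tfrac32,s+\tfrac12),
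\]
which is nonincreasing in $\alpha$. Comparing with $\alpha=\frac12$ and $\alpha=\frac52$, we get $-A(\frac32,\frac52)\le\vartheta\le A(\frac12,\frac32)$.

When $n>2s+4$ and $2\le s\le4$, choose the second form of $M$, with $b_1=n-1-s$ and $b_2=n-3-s$. This gives
\[
\vartheta=A(\tfrac s2,\tfrac s2+1)+A(\alpha,\alpha+s-2)-A(\tfrac32,s-\tfrac12).
\]
Since $\alpha\ge\frac32$, we have $\vartheta\le A(\frac s2,\frac s2+1)$. Since $s\le4$, we have $\vartheta\ge A(2,3)-A(\frac32,\frac72)\ge-A(\frac32,\frac52)$. In all cases $|\vartheta|<\pi/2$, and \eqref{van} is proved.

\step{Step 5. The virial identity}
Let $\Sigma$ be the set of pairs $(s,\lambda)$, with $\lambda>0$, such that $\lambda$ is an eigenvalue of $L$ in $L^2(\R^N)$. By \eqref{dec}, a nonzero $\psi$ in Step 1 gives an eigenfunction $Y\psi$. So \eqref{rel} forces $\phi=0$ whenever $(s,\lambda)\notin\Sigma$. We define $E_N$ as the projection of $\Sigma$ on the $s$ axis.

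Let $\phi$ be an eigenfunction. Testing its equation with $\phi(tx)$, and conversely, gives
\[
\int\big[t^{2s}W(tx)-W(x)\big]\phi(x)\phi(tx)\,dx=0 .
\]
Divide by $t-1$ and let $t\to1$. Since $x\cdot\nabla V=-4sV|x|^2/(1+|x|^2)$, we obtain
\begin{equation}\label{vir}
\|(-\Delta)^{\frac s2}\phi\|_2^2=\int W\phi^2=2\int\frac{|x|^2}{1+|x|^2}V\phi^2<2\int V\phi^2 .
\end{equation}
In particular $\lambda<\sup V$.

By \eqref{van} we have $s>4$. Suppose that $s\ge\frac N2-1$. Then \eqref{van} shows that the components of $\phi$ with $\ell=0,1$ vanish. Hence $\phi$ is orthogonal to $w$ and $\mathcal Z$ in $L^2(Vdx)$. By the Cauchy--Schwarz inequality and \eqref{mu},
\[
\Big(\int V\phi^2\Big)^2\le\|(-\Delta)^{\frac s2}\phi\|_2^2\int V\phi\,K\phi\le\mu_2\,\|(-\Delta)^{\frac s2}\phi\|_2^2\int V\phi^2 .
\]
As $\mu_2=\frac{N+2-2s}{N+2+2s}<\frac12$, this contradicts \eqref{vir}. Thus $\Sigma$ is bounded and $4<s<\frac N2-1$ on $\Sigma$.

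\step{Step 6. Small energies}
We show that $\lambda$ is bounded away from zero on $\Sigma$. We shall use Hardy's inequality \cite{herbst}
\begin{equation}\label{har}
\big\||\xi|^{-\beta}\hat g\big\|_2\le C\big\||x|^\beta g\big\|_2,\qquad 0\le\beta<\tfrac N2,
\end{equation}
whose constant is locally bounded in $\beta$.

Assume that $(s_j,\lambda_j)\in\Sigma$, $\lambda_j\to0$ and $s_j\to s\in[4,\frac N2-1]$. Let $V_j$ be the corresponding potentials, and $\phi_j$ eigenfunctions with $\int V_j\phi_j^2=1$. By \eqref{vir} and \eqref{har}, the norms $\||\xi|^{s_j}\hat\phi_j\|_2$ and $\||x|^{-s_j}\phi_j\|_2$ are bounded. The first bound, after separating low and high frequencies, makes $\phi_j$ bounded in $H^1_{\rm loc}$. The second controls the tails. So a subsequence converges in $L^2_{\rm loc}$ to a solution of $L\phi=0$ with
\[
\int V\phi^2=1,\qquad |x|^{-s}\phi\in L^2 .
\]
The last condition forces $q=0$ in Theorem~\ref{t1}. Hence $\phi\in\mathcal Z\setminus\{0\}$.

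Put $g_j=V_j\phi_j$ and $\rho_j=\lambda_j^{1/(2s_j)}$. We have $\hat g_j\in H^1$ and $\hat g_j=(|\xi|^{2s_j}-\lambda_j)\hat\phi_j$ with $\hat\phi_j\in L^2$. Therefore $\hat g_j$ vanishes on the sphere $|\xi|=\rho_j$.

Suppose first that $N>4s$. On the shell $\rho_j/2<|\xi|<2\rho_j$ we apply the one-dimensional Hardy inequality along rays. Outside it, $|\hat\phi_j|\le C|\xi|^{-2s_j}|\hat g_j|$. Together with \eqref{har}, this gives for large $j$
\[
\|\phi_j\|_2\le C\big\||\xi|^{-2s_j}\hat g_j\big\|_2+C\big\||\xi|^{1-2s_j}\nabla\hat g_j\big\|_2\le C\big\||x|^{2s_j}V_j\phi_j\big\|_2\le C .
\]
Thus $\phi_j\rightharpoonup\phi$ in $L^2$. For $s'$ near $s$, the functions $Z_i$ of order $s'$ are $L^2$ eigenfunctions with eigenvalue $0$, and they depend continuously on $s'$ in $L^2$. Those of order $s_j$ are orthogonal to $\phi_j$. In the limit $\phi$ is orthogonal to $\mathcal Z$, a contradiction.

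Suppose next that $N\le4s$. Then $N<6s-2$, and
\[
\int_{|x|>R}|x|\,|g_j|\le C\big\||x|^{-s_j}\phi_j\big\|_2\,\big\||x|^{1-3s_j}\big\|_{L^2(|x|>R)}
\]
tends to zero as $R\to\infty$, uniformly for large $j$. Hence $\hat g_j\to\widehat{V\phi}$ in $C^1$. Since $\hat g_j$ vanishes on spheres shrinking to the origin, $\int V\phi=0$ and $\int V\phi\,x_i=0$ for all $i$. By \eqref{pair}, $\phi=0$, again a contradiction.

\step{Step 7. The set $\Sigma$ is finite}
We first recall the argument of Aguilar and Combes \cite{ac}. Let $U_\tau f=e^{N\tau/2}f(e^\tau x)$. For real $\tau$,
\[
U_\tau LU_\tau^{-1}=L(\tau):=e^{-2s\tau}(-\Delta)^s-V(e^\tau x).
\]
The right-hand side is holomorphic for $|\im\tau|<\frac\pi{4N}$, and its potential is bounded and tends to zero at infinity. Fix $0<\delta<\frac\pi{4N}$. For $z$ outside the ray $e^{-2is\delta}[0,\infty)$, the operator $L(i\delta)-z$ is invertible if and only if $1-B(s,z)$ is, where
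\[
B(s,z)=\big(e^{-2is\delta}(-\Delta)^s-z\big)^{-1}V(e^{i\delta}x)
\]
is compact. By the analytic Fredholm theorem, $(L(i\delta)-z)^{-1}$ is meromorphic off the ray.

Let $\mathcal D$ be the dense space of vectors with compact spectral support for the group $U_\tau$. It satisfies $U_\tau\mathcal D=\mathcal D$ for all complex $\tau$. For $f,g\in\mathcal D$ and $\im z>0$,
\begin{equation}\label{res}
\big(f,(L-z)^{-1}g\big)=\big(U_{-i\delta}f,(L(i\delta)-z)^{-1}U_{i\delta}g\big).
\end{equation}
For large imaginary $z$ this follows by continuation from real $\tau$, and in general by continuation in $z$. Consequently the resolvent of $L(i\delta)$ has no pole with $\im z>0$. Also, $(\lambda-z)(L-z)^{-1}$ tends strongly to the spectral projection of $L$ on $\{\lambda\}$ as $z\to\lambda$ vertically. So $\lambda>0$ is a pole exactly when $(s,\lambda)\in\Sigma$. If $s\notin E_N$, the left-hand side of \eqref{res} extends continuously to $(0,\infty)$, and Stone's formula shows that the spectrum is purely absolutely continuous there.

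The operator $B$ is jointly holomorphic in $(s,z)$, in norm, near each point $(s_0,\lambda_0)$ with $0<s_0<\frac N2$ and $\lambda_0>0$. Indeed, the multiplier and the potential are pointwise holomorphic and uniformly bounded there. Hence $\Sigma$ is closed in this region, and by Steps 5 and 6 it is compact.

Near a point $(s_0,\lambda_0)\in\Sigma$, a Lyapunov--Schmidt reduction shows that $1-B$ fails to be invertible exactly on the zero set of a holomorphic function. This function does not vanish identically for $s=s_0$. By the theorems of Weierstrass and Puiseux, its zero set is locally a finite union of branches
\[
s=s_0+t^l,\qquad z=\lambda_0+\sum_{j\ge1}a_jt^j .
\]
We argue as in \cite{howland}. The order $s$ is real when $t=|t|\,\omega$ with $\omega^{2l}=1$, and for such $t$ we know that $\im z\le0$.

If all the numbers $a_j\omega^j$ are real, the branch gives an arc in $\Sigma$ on which $s$ takes all values near $s_0$. Otherwise let $j$ be the first index for which one of them is not real. Then $\im(a_j\omega^j)\le0$ for every $\omega$, with strict inequality for some $\omega$. Summing over $\omega$ shows that $\sum_\omega\omega^j\ne0$. Hence $\omega^j=1$ for every $\omega$, and $\im a_j<0$. Such a branch meets $\Sigma$ locally only at $(s_0,\lambda_0)$.

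Thus through every non-isolated point of $\Sigma$ there passes an arc of non-isolated points that extends to smaller values of $s$. The non-isolated points form a compact set, on which $s$ would attain a minimum. So there are none, and $\Sigma$ is finite.

\step{Step 8. Sharpness}
We use the notation of Step 2 with $n=N$. For $R>r_1$ put $\tau=W(R)$ and $W_R=\max(W,\tau)$. Let $F\in L^1+L^\infty$ be a real radial fundamental solution of $-\Delta-\tau^{1/s}$. Then $F_1=e_\tau+k_\tau*F\in L^1+L^\infty$ is a fundamental solution of $(-\Delta)^s-\tau$. Let $J$ be the spherical average of $\cos(\tau^{1/(2s)}x_1)$. By the Fredholm alternative on radial continuous functions in $\{|x|\le R\}$, the equation
\[
\psi_R=cJ+F_1*\big((W_R-\tau)\psi_R\big)
\]
has a nonzero solution with $c=0$ or $c=1$. The same formula extends it to a bounded solution of $(-\Delta)^s\psi_R=W_R\psi_R$ in $\R^N$.

Since $|W_R(x)-W_R(y)|\le|W(x)-W(y)|$, estimate \eqref{wave} holds for $\psi_R$ with constants independent of $R$. Normalize $\sup\langle r\rangle^d|\psi_R|=1$. The identity $\psi_R=G*((1+W_R)\psi_R)$ gives equicontinuity. So, along a sequence $R\to\infty$, the functions $\psi_R$ converge locally uniformly to a solution $\phi$ of \eqref{eq} with $|\phi|\le\langle x\rangle^{-\frac{N-1}2}$. If $\phi$ were zero, the right-hand side of \eqref{wave} would tend to zero, against the normalization. This completes the proof. \qed

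\end{document}
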